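\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Tma{T_{\mathrm{max}}}
\newcommand\Duh{{\mathcal D}}
\newcommand\Sc{{\mathcal S}}
\newcommand\Res{{\mathcal H}}
\newcommand\Foc{{\mathcal T}}
\newcommand\Amp{{\mathcal G}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lessapprox}
\newcommand\Step[1]{\medskip\noindent{\sc Step~#1.}\quad}

\title[Uniform continuity for the $H^2$-critical NLS]{The flow of the $H^2$-critical nonlinear Schr\"odinger equation is locally uniformly continuous if and only if $N\le 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equation $iu_t+\Delta u=\lambda|u|^{\frac4{N-4}}u$, with $N\ge5$ and $\lambda\in\C\setminus\{0\}$, is known to generate a continuous local flow on the critical space $\dot H^2(\R^N)$. We show that this flow is locally H\"older continuous if $N\le11$, and that it is uniformly continuous on no open set if $N\ge12$. In the latter case, two different, arbitrarily small solutions can scatter to the same free wave.
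\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge5$ and $\lambda\in\C\setminus\{0\}$. We study how the solution of
\begin{equation}\label{NLS}\tag{NLS}
\begin{cases}
iu_t+\Delta u=\lambda|u|^\alpha u,\\
u(0)=\varphi,
\end{cases}
\qquad \alpha=\frac4{N-4},
\end{equation}
on $\R^N$ depends on $\varphi$. The equation is invariant under the scaling
\begin{equation}\label{scal}
(\Sc_Ru)(t,x)=R^{-2/\alpha}u(t/R^2,x/R),
\end{equation}
which preserves the norms of $\dot H^2(\R^N)$ and of $L^\mu(\R^N)$, where $\mu=\frac{2N}{N-4}$. Recall that $\dot H^2\hookrightarrow L^\mu$.

The $H^2$ theory rests on Kato's idea~\cite{Kato} of differentiating the equation in time. In the critical case, solutions were constructed by Cazenave and Weissler~\cite{CW}, for small data when $N\ge8$. Cazenave, Fang and Han~\cite{CFH} proved existence, unconditional uniqueness and continuous dependence for all $\varphi\in\dot H^2$ and all $N\ge5$; see Theorem~\ref{tCFH} below. For other Sobolev exponents, see Nakamura and Wada~\cite{NW} and Pineau and Taylor~\cite{PT}. The argument of~\cite{CFH} gives no modulus of continuity. By contrast, the $H^1$-critical flow is H\"older continuous in every dimension, by a theorem of Tao and Visan~\cite{TV}. Killip and Visan~\cite{KV} extended the stability theory to some energy-supercritical powers, which do not include ours when $N$ is large. Dai~\cite{Dai} adapted the method of~\cite{TV} to small $H^2$ data for~\eqref{NLS}, under the restriction $8\le N<12$. In the negative direction, uniform continuity is known to fail below the regularity given by the scaling or Galilean symmetries, see~\cite{KPV,CCT}. On the torus, Kwak and Kwon~\cite{KK} showed that critical flows with a power $\alpha<1$ can fail to be H\"older continuous of any order larger than $\alpha$.

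We determine the dimensions in which the continuous dependence of~\cite{CFH} is locally uniform. In the statement, $\Tma(\varphi)$ is the maximal existence time, and $S(I)$, $X(I)$ are the Strichartz norms defined in Section~\ref{sPre}.

\begin{thm}\label{tMain}
Let $N\ge5$, $\lambda\in\C\setminus\{0\}$, $\varphi\in\dot H^2(\R^N)$ and $0<T<\Tma(\varphi)$. The flow of~\eqref{NLS}, as a map from $\dot H^2$ to $C([0,T],\dot H^2)$, is uniformly continuous on some neighborhood of $\varphi$ if and only if $N\le11$. More precisely:
\begin{enumerate}[{\rm(i)}]
\item\label{m1} (H\"older dependence.) Suppose $N\le11$. If $u,v$ are solutions on $I=[0,T]$ with $\|u\|_{X(I)},\|v\|_{X(I)}\le E$, then
\begin{align}
\|u-v\|_{L^\infty(I,L^\mu)}&\le C\|u(0)-v(0)\|_{\dot H^2},\label{eLip}\\
\|u-v\|_{L^\infty(I,\dot H^2)}+\|u_t-v_t\|_{S(I)}&\le C\|u(0)-v(0)\|_{\dot H^2}^{\min\{1,\alpha\}},\label{eHol}
\end{align}
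where $C$ depends only on $N,\lambda,E$. In particular, the flow is H\"older continuous of order $\min\{1,\alpha\}$ near $\varphi$.

\item\label{m2} (Nonuniform dependence.) Suppose $N\ge12$. For every $\delta>0$, there are initial values $\varphi^m,\psi^m$ with
\[
\|\varphi^m-\varphi\|_{H^2}\le\delta,\qquad \|\psi^m-\varphi\|_{H^2}\le\delta,\qquad \|\varphi^m-\psi^m\|_{H^2}\to0,
\]
whose solutions $u^m,v^m$ exist on $[0,T]$ and satisfy
\[
\inf_m\|u^m-v^m\|_{L^\infty((0,T),L^\mu)}>0.
\]

\item\label{m3} (Scattering states.) For every sufficiently small $\delta>0$, the map
\[
u(0)\mapsto\lim_{t\to\infty}e^{-it\Delta}u(t)\qquad(\text{limit in }\dot H^2)
\]
is defined on the ball $\{\|u(0)\|_{\dot H^2}<\delta\}$. It is injective on this ball if $N\le11$, and it is not injective if $N\ge12$.
\end{enumerate}
\end{thm}

The main new statements are those for $N\ge12$. They include the defocusing case $\lambda>0$. They show that a stability lemma of the type proved in~\cite{TV,KV} is false in $\dot H^2$ in these dimensions, even for small solutions. Property~\eqref{m1} is routine for $N\le8$. For small $H^2$ data and $8\le N\le11$, Dai~\cite{Dai} gives a Lipschitz estimate in a critical Besov norm in time, and deduces continuity from it. Our proof of~\eqref{m1} covers large data in $\dot H^2$, but it relies on the same two ideas: the non-admissible Strichartz estimates of~\cite{TV} and, as in~\cite{Dai}, a little more than half a derivative in time. We do not claim that the exponent in~\eqref{eHol} is optimal for $N=9,10,11$.

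The instability can be described heuristically as follows. Split the variables into two groups, $x=(x_1,x_2)$. Let $h=h_1+h_2$, where $h_i$ is a free wave of frequency $K\gg1$ and $\dot H^2$ norm $a$ which focuses in the variable $x_i$ only. We call $h$ a pump. It never concentrates at a point, so it is hardly affected by the nonlinearity. At times $t\sim1/K$ it fills the unit ball with amplitude $aK^{-2}$, and the product $h_1h_2$ has the phase $|x|^2/4t$ of a wave that does focus at a point. Through the term $|h|^{\alpha-2}h^2\overline w$ of the linearized equation, a perturbation $w$ of size $c$ at scale $1$ therefore creates a bump at scale $1/K$, whose $\dot H^2$ norm is
\[
K^2\cdot K^{-1}(aK^{-2})^\alpha c=a^\alpha K^{1-2\alpha}c.
\]
If $N\ge13$, this is an amplification, and it can be repeated at the new scale. If $N=12$, the factor is only $a^{1/2}$. We then connect $n$ input scales to $n$ output scales by $n^2$ pumps of size $a/n$, which raises the factor to $(na)^{1/2}$. We use this construction for all $N\ge12$. Extracting the resonant part of a homogeneous nonlinearity by a Fourier expansion in the phase is a familiar device, see Masaki and Miyazaki~\cite{MM}. A cascade through infinitely many scales, of a different nature, was used by Coiculescu and Palasek~\cite{CP} to prove nonuniqueness for the Navier--Stokes equations in a critical space.

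Section~\ref{sPre} collects the facts that we need from the Cauchy theory. The estimates~\eqref{eLip} and~\eqref{eHol} are proved in Section~\ref{sHol}. The pumps are introduced in Section~\ref{sPump}, and one step of the cascade is carried out in Section~\ref{sAmp}. Theorem~\ref{tMain} is deduced in Section~\ref{sProof}. An elementary lemma is proved in the appendix.

\section{Notation and preliminary results}\label{sPre}

We write $\|\cdot\|_p$ for the norm of $L^p$ in space, $\langle g,h\rangle=\int g\overline h$, $2^*=\frac{2N}{N-2}$ and $B_R=\{|x|<R\}$. The space $\dot H^2$ consists of the $g\in L^\mu$ with $\|g\|_{\dot H^2}=\|\Delta g\|_2<\infty$. The operator $\Sc_R$ of~\eqref{scal} also acts on functions of $x$ alone, and $\|\Sc_Rg\|_2=R^2\|g\|_2$. Unless otherwise stated, the constants in $\lesssim$ depend only on $N$ and $\lambda$. For an interval $I$, we set
\begin{gather*}
S(I)=L^\infty(I,L^2)\cap L^2(I,L^{2^*}),\qquad S'(I)=L^1(I,L^2)+L^2(I,L^{\frac{2N}{N+2}}),\\
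\|u\|_{X(I)}=\|\Delta u\|_{S(I)}+\|u_t\|_{S(I)},\qquad \Duh F(t)=\int_0^te^{i(t-t')\Delta}F(t')\,dt'.
\end{gather*}
The norm of $S(I)$ controls all admissible Strichartz norms. By~\cite{KT}, for $t_0\in I$,
\begin{equation}\label{eStr}
\|y\|_{S(I)}\lesssim\|y(t_0)\|_2+\|iy_t+\Delta y\|_{S'(I)}.
\end{equation}
Since $\mu/\alpha=N/2$, H\"older's inequality gives
\begin{equation}\label{ePot}
\begin{gathered}
\||g|^\alpha y\|_2\le\|g\|_\mu^\alpha\|y\|_\mu,\qquad
\||g|^\alpha y\|_{\mu'}\le\|g\|_\mu^\alpha\|y\|_2,\\
\||g|^\alpha y\|_{S'(I)}\le\|g\|_{L^\infty(I,L^\mu)}^\alpha\|y\|_{L^2(I,L^{2^*})}.
\end{gathered}
\end{equation}

Let $f(a)=|a|^\alpha a$, with differential $f'(a)w=\frac{\alpha+2}2|a|^\alpha w+\frac\alpha2|a|^{\alpha-2}a^2\overline w$. We have
\begin{equation}\label{eDf}
|f'(a)-f'(b)|\lesssim(|a|+|b|)^{\alpha-\gamma}|a-b|^\gamma,\qquad 0<\gamma\le\min\{1,\alpha\}.
\end{equation}
We put $\Phi(a,w)=f(a+w)-f(a)$. Differentiating in $a$, we find
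\begin{equation}\label{ePhi}
|\Phi(a,w)-\Phi(b,w)|\lesssim|w|^\alpha|a-b|\qquad\text{if }\alpha\le1.
\end{equation}

The following statement is contained in~\cite[Theorem~1.1]{CFH}.

\begin{thm}[Cazenave, Fang and Han]\label{tCFH}
For every $\varphi\in\dot H^2$, problem~\eqref{NLS} has a unique maximal solution $u\in C([0,\Tma),\dot H^2)$. If $T<\Tma$, then $\|u\|_{X([0,T])}<\infty$ and $u_t\in C([0,T],L^2)$; also $u\in C([0,T],H^2)$ if $\varphi\in H^2$. If $\varphi^m\to\varphi$ in $\dot H^2$, then the corresponding solutions exist on $[0,T]$ for large $m$ and converge to $u$ in the norm of $X([0,T])$. If $\|\varphi\|_{\dot H^2}$ is small, then $\Tma=\infty$.
\end{thm}

The map $u\mapsto\overline u(-\cdot)$ changes $\lambda$ to $\overline\lambda$, so the same holds backward in time. As in~\cite{CFH}, $y=u_t$ solves $iy_t+\Delta y=\lambda f'(u)y$ in the Duhamel sense.

We fix a small $\delta_0>0$, and we call \emph{small} any solution on $\R$ with $\|u\|_{L^\infty(\R,\dot H^2)}\le\delta_0$. By~\eqref{ePot}, a forcing term bounded by $C|g|^\alpha|y|$ with $\|g\|_{L^\infty(I,L^\mu)}\lesssim\delta_0$ can be absorbed in the left-hand side of~\eqref{eStr}, provided $y\in S(I)$. We do so without further comment. When $y$ is a linear combination of solutions with $y(t_0)\in L^2$ and $I$ is bounded, the condition $y\in S(I)$ holds because the forcing term belongs to $L^\infty(I,L^2)$.

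\begin{lem}\label{lSmall}
\begin{enumerate}[{\rm(i)}]
\item If $\|u(t_0)\|_{\dot H^2}$ is sufficiently small, then $u$ is a small solution, $\|u\|_{X(\R)}\lesssim\|u(t_0)\|_{\dot H^2}$, and $e^{-it\Delta}u(t)$ converges in $\dot H^2$ as $t\to\infty$.
\item Suppose $\alpha\le1$. If $u,v$ are small solutions, $w=v-u$ and $t_0\in I$, then
\begin{equation}\label{eDiff}
\|w\|_{L^\infty(I,\dot H^2)}+\|w_t\|_{S(I)}\lesssim\|w(t_0)\|_{\dot H^2}+\||w|^\alpha u_t\|_{S'(I)}.
\end{equation}
\item Let $u^m$ be solutions on $[0,T_m]$, with $T_m\to\infty$, which are uniformly bounded in $\dot H^2$. Along a subsequence, $u^m(t)\rightharpoonup u(t)$ in $\dot H^2$ for all $t\ge0$. If $\sup_t\|u(t)\|_{\dot H^2}$ is sufficiently small, then $u$ is the small solution with initial value $u(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Sobolev's inequality gives $\|f(u)\|_{S(I)}\lesssim\|\Delta u\|_{S(I)}^{\alpha+1}$, see~\cite[Section~2]{CFH}. We apply~\eqref{eStr} to $u_t$ and use the equation to get $\|u\|_{X(I)}\lesssim\|u(t_0)\|_{\dot H^2}+\|u\|_{X(I)}^{\alpha+1}$. The bound follows by continuity in $I$. Since $f'(u)u_t\in S'(\R)$, there is a free wave $z$ in $\dot H^2$ with $\|u_t-z_t\|_2\to0$ as $t\to\infty$. By the equation,
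\begin{equation}\label{eEll}
\|u-z\|_{\dot H^2}\le\|u_t-z_t\|_2+|\lambda|\,\|z\|_\mu^{\alpha+1}+\tfrac12\|u-z\|_{\dot H^2},
\end{equation}
and $\|z(t)\|_\mu\to0$ by dispersion and density.

(ii) Since $\|f(v)-f(u)\|_2\lesssim\delta_0^\alpha\|w\|_{\dot H^2}$, the norms $\|w(t)\|_{\dot H^2}$ and $\|w_t(t)\|_2$ are comparable. It remains to apply~\eqref{eStr} to $w_t$, whose forcing term is
\begin{equation}\label{eWt}
\lambda f'(v)w_t+\lambda(f'(v)-f'(u))u_t.
\end{equation}

(iii) The functions $u^m_t$ are bounded in $L^2$ by the equation. By the theorems of Ascoli and Rellich, a subsequence converges for each $t$, weakly in $\dot H^2$ and strongly in $L^2_{\rm loc}$. Hence $f(u^m(t))\rightharpoonup f(u(t))$ in $L^2$, and $u=e^{it\Delta}u(0)-i\lambda\Duh f(u)$. The difference between $u$ and the small solution vanishes by~\eqref{eStr}.
\end{proof}

Finally, for $A=(A_1,A_2)\in\C^2$ and $\vartheta\in[0,2\pi]^2$, we put $A[\vartheta]=A_1e^{i\vartheta_1}+A_2e^{i\vartheta_2}$. The resonant part of the nonlinearity will be described by
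\begin{align*}
\Res(A,w)&=\frac1{4\pi^2}\int\Phi(A[\vartheta],w)\,e^{-i\vartheta_1-i\vartheta_2}\,d\vartheta,\\
\Gamma(A)&=\frac\alpha{8\pi^2}\int|A[\vartheta]|^{\alpha-2}A[\vartheta]^2\,e^{-i\vartheta_1-i\vartheta_2}\,d\vartheta.
\end{align*}
Clearly $\Res(A,0)=0$, and $\Gamma(bA)=|b|^{\alpha-2}b^2\,\Gamma(A)$ for $b\in\C$. The next lemma is proved in the appendix.

\begin{lem}\label{lRes}
Suppose $\alpha\le1$, and let $a=\min\{|A_1|,|A_2|\}$. Then
\begin{gather*}
|\Res(A,w_1)-\Res(A,w_2)|\lesssim a^\alpha|w_1-w_2|,\qquad|\Gamma(A)|\lesssim a^\alpha,\\
|\Res(A,w)-\Gamma(A)\overline w|\lesssim|w|^{\alpha+1}.
\end{gather*}
Moreover, $\Gamma(A)>0$ whenever $A_1,A_2>0$.
\end{lem}

\section{H\"older dependence}\label{sHol}

\begin{prop}\label{pHol}
If $5\le N\le11$, then~\eqref{eLip} and~\eqref{eHol} hold under the assumptions of Theorem~$\ref{tMain}$~\eqref{m1}.
\end{prop}

\begin{proof}
In this proof, the constants may depend on $E$, but not on $T$. We write $\|\cdot\|_{q,r}$ for the norm of $L^q(I,L^r)$, and we fix
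\[
q=40,\qquad p=\frac{40}3,\qquad\frac Nr=\frac N2-\frac{19}{20},\qquad s=\frac{11}{10}.
\]
The dispersive estimate and the Hardy--Littlewood--Sobolev inequality give
\begin{equation}\label{eExo}
\|\Duh F\|_{q,r}\lesssim\|F\|_{p,r'}.
\end{equation}
Let $w=v-u$ and $V=\int_0^1f'(u+\theta w)\,d\theta$, so that $w=e^{it\Delta}w(0)-i\lambda\Duh(Vw)$. Let $P_k$, $k\in\mathbb Z$, be the Littlewood--Paley projections in space, and set
\[
w_k=P_kw,\quad e_k=\|w_k(0)\|_{\dot H^2},\quad a_k=2^{ks}\|w_k\|_{q,r},\quad\tilde a_k=\sum_j2^{-\frac25|j-k|}a_j.
\]
If $(q,r_0)$ is admissible, then Bernstein's inequality gives
\begin{equation}\label{eBer}
2^{ks}\|P_ky\|_{q,r}\lesssim4^k\|P_ky\|_{q,r_0}.
\end{equation}
In particular, the sequence $(a_k)$ is bounded.

\Step1 Estimates of $V$. We claim that, with $\frac Nm=\frac{19}{10}+\frac87$,
\begin{gather}
\|V\|_{\infty,\frac N2}+\|V\|_{20,\frac{10N}{19}}\lesssim1,\qquad\|P_kV\|_{\infty,\frac{2N}5}\lesssim2^{-k/2},\label{eV1}\\
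\|V-V(\cdot-\sigma)\|_{L^{20}((\sigma,T),L^m)}\lesssim\sigma^{4/7},\qquad0<\sigma<T.\label{eV2}
\end{gather}
The assumption $N\le11$ means that $\alpha\ge\frac47$. Let $(20\alpha,r_1)$ be admissible. Then $\frac N{r_1}-2=\frac{19}{10\alpha}$, so that $u,v$ are bounded in $L^{20\alpha}(I,L^{10N\alpha/19})$, as well as in $L^\infty(I,L^\mu)$. This gives the first estimate. The second follows from~\eqref{eDf} with $\gamma=\frac12$ and the inequality $\|u(\cdot+y)-u\|_{2^*}\lesssim|y|\,\|u\|_{\dot H^2}$. Estimate~\eqref{eV2} follows from~\eqref{eDf} with $\gamma=\frac47$ and the bound of $u_t,v_t$ in $L^{20\alpha}(I,L^{r_1})$.

\Step2 Consequences. Since $\frac Nr>\frac32$, H\"older's and Bernstein's inequalities yield
\begin{gather}
\|Vy\|_{p,r'}\lesssim\|V\|_{20,\frac{10N}{19}}\|y\|_{q,r},\label{eV3}\\
\|P_k(Vw_j)\|_{q,r}\lesssim\min\{2^{\frac k2+\frac{3j}2},4^k\}\|w_j\|_{q,r}.\label{eV4}
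\end{gather}
We insert~\eqref{eV4} in the equation $\partial_tw_k=i\Delta w_k-i\lambda\sum_jP_k(Vw_j)$ and obtain
\begin{equation}\label{eTime}
\|\partial_tw_k\|_{q,r}\lesssim2^{k(2-s)}\tilde a_k.
\end{equation}

\Step3 We prove that, for $j\le k-5$,
\begin{equation}\label{eLH}
2^{ks}\|P_k\Duh(Vw_j)\|_{q,r}\lesssim2^{-\frac3{70}(k-j)}\tilde a_j+2^{-\frac12(k-j)}e_j.
\end{equation}
Let $F=Vw_j$, $\tau=4^{-k}$, and $F^\tau(t)=\frac1\tau\int_0^\tau F(t-\sigma)\,d\sigma$ for $t\ge\tau$. Let $\zeta(t)$ be equal to $0$ on $[0,\tau]$, to $1$ on $[2\tau,\infty)$, and affine in between. Integrating by parts in $\Duh(\zeta F^\tau)$, we find
\begin{align*}
P_k\Duh F={}&i\Delta^{-1}P_k(\zeta F^\tau)\\
&+P_k\Duh[\zeta(F-F^\tau)]-i\Delta^{-1}P_k\Duh[\zeta\partial_tF^\tau]\\
&+P_k\Duh[(1-\zeta)F]-i\Delta^{-1}P_k\Duh[\zeta'F^\tau].
\end{align*}
On the range of $P_k$, the operator $\Delta^{-1}$ contributes a factor $\tau$. By~\eqref{eV4}, the first line contributes at most $C2^{-\frac25(k-j)}a_j$ to~\eqref{eLH}.

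Since $\tau\partial_tF^\tau=F-F(\cdot-\tau)$, it follows from~\eqref{eExo} that the $L^q(I,L^r)$ norm of the second line is controlled by
\[
\sup_{0<\sigma\le\tau}\|F-F(\cdot-\sigma)\|_{L^p((\tau,T),L^{r'})}\lesssim\tau\|\partial_tw_j\|_{q,r}+\tau^{4/7}2^{8j/7}\|w_j\|_{q,r}.
\]
Here we used~\eqref{eV3}, \eqref{eV2} and Bernstein's inequality. This is acceptable by~\eqref{eTime}, because $\frac87-s=\frac3{70}$.

The third line only involves $F$ on $I_0=I\cap[0,2\tau]$, where we write $F=V(w_j-w_j(0))+Vw_j(0)$. The first term has norm $\lesssim\tau\|\partial_tw_j\|_{q,r}$ in $L^p(I_0,L^{r'})$, and is handled by~\eqref{eExo}. In the second term, only the frequencies $\sim2^k$ of $V$ matter, so that by~\eqref{eV1}
\[
4^k\|P_k(Vw_j(0))\|_{L^1(I_0,L^2)}\lesssim2^{-k/2}2^{5j/2}\|w_j(0)\|_2\lesssim2^{-\frac12(k-j)}e_j.
\]
We conclude by~\eqref{eBer} and~\eqref{eStr}.

\Step4 Proof of~\eqref{eLip}. Given $\eta>0$, choose $0=t_0<\dots<t_n=T$, with $n\lesssim1+\eta^{-20}$, such that $V$ has norm at most $\eta$ in each $L^{20}((t_{l-1},t_l),L^{10N/19})$. Let $a^l,\tilde a^l$ be the sequences $a,\tilde a$ for the interval $[0,t_l]$. Given $k_0\ge5$, we use~\eqref{eLH} for $j<k-k_0$, and \eqref{eExo}, \eqref{eV3} for the other $j$. This gives
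\[
a^l_k\lesssim\sum_{j\le k}2^{-\frac12(k-j)}e_j+\sum_{j<k-k_0}2^{-\frac3{70}(k-j)}\tilde a^l_j+\sum_{j\ge k-k_0}2^{s(k-j)}(\eta a^l_j+a^{l-1}_j).
\]
We take $k_0$ large and then $\eta$ small. The terms containing $a^l$ are then bounded by the convolution of $a^l$ with a nonnegative sequence of sum at most $\frac12$. Since $a^l$ is bounded, the inequality can be iterated, and $\|a^l\|_{\ell^2}\lesssim\|e\|_{\ell^2}+\|a^{l-1}\|_{\ell^2}$. As $a^0=0$, we get $\|\tilde a\|_{\ell^2}\lesssim\|w(0)\|_{\dot H^2}$. Next,
\[
\|w_k(t)\|_r^q\le\|w_k(0)\|_r^q+q\|w_k\|_{q,r}^{q-1}\|\partial_tw_k\|_{q,r}.
\]
Since $\frac Nr-\frac N\mu=s-\frac2q$, Bernstein's inequality and~\eqref{eTime} give $\|w_k(t)\|_\mu\lesssim e_k+\tilde a_k$. Now~\eqref{eLip} follows from the Littlewood--Paley inequality.

\Step5 Proof of~\eqref{eHol}. Let $\gamma=\min\{1,\alpha\}$. By~\eqref{eDf}, \eqref{ePot} and~\eqref{eLip}, the second term in~\eqref{eWt} has norm $\lesssim\|w(0)\|_{\dot H^2}^\gamma$ in $S'(I)$. The pair $(\frac{40}{19},r)$ is admissible, and on any subinterval
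\[
\|f'(v)w_t\|_{\frac{40}{21},r'}\lesssim\|f'(v)\|_{20,\frac{10N}{19}}\|w_t\|_{\frac{40}{19},r}.
\]
We subdivide $I$ as in Step~4 and apply Strichartz's estimates, which gives $\|w_t\|_{S(I)}\lesssim\|w(0)\|_{\dot H^2}^\gamma$. Finally, $\|\Delta w\|_2\lesssim\|w_t\|_2+\|w\|_\mu$ by the equation.
\end{proof}

\section{The pumps}\label{sPump}

In this section and the next one, $N\ge12$, that is, $\alpha\le\frac12$. We write $x=(x_1,x_2)\in\R^{N_1}\times\R^{N_2}$ with $N_1=\lfloor N/2\rfloor$ and $N_2=N-N_1$. Thus $6\le N_1\le N_2\le\frac{N+1}2$. In order to work with $t>0$, we let the cascade run backward in time, toward $t=0$.

The levels of the cascade are indexed by a large integer $\ell$, which \emph{decreases} by one at each step. The parameters of level $\ell$ are
\begin{gather*}
K=e^\ell,\qquad\eps=K^{-1/\alpha},\qquad c=\eps\exp(-\ell^{9/10}),\qquad\rho=1/\log\ell,\\
n=\lceil\ell^{2/3}\rceil,\qquad M=\exp(\ell^{1/6}),\qquad r_j=M^j\quad(1\le j\le n),\qquad L=r_n.
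\end{gather*}
We add a subscript when the level is not $\ell$, and a superscript $+$ denotes the value at level $\ell-1$. We also set
\[
\kappa_k=\rho K/r_k^+\qquad(1\le k\le n^+).
\]
We write $a\la b$ if $a\le\exp(C\ell^{9/10})\,b$ with $C=C(N,\lambda)$. All statements are meant for $\ell$ larger than a constant depending on $N$ and $\lambda$, and $o(1)$ refers to $\ell\to\infty$. Note that
\begin{equation}\label{ePar}
\eps^\alpha=K^{-1},\qquad\eps K^2\le1,\qquad L^+\le L\le\exp(2\ell^{5/6}),\qquad c^+\sim c.
\end{equation}

Fix a nonzero $\chi\in C_c^\infty((1,2))$, $\chi\ge0$, and let $\chi^i_r(x_i)=r^{-N_i/2}\chi(|x_i|/r)$ for $i=1,2$. Let $\phi^i_\kappa$ be the function on $\R^{N_i}$ whose unitary Fourier transform is $e^{i\pi N_i/4}\chi^i_\kappa$. Given $b\in\C$ with $|b|\le\ell^{-5/4}$, the \emph{pump of level $\ell$ and amplitude $b$} is the free wave $h=h_1+h_2$ with
\[
h_1(0)=\sum_{j,k}p_{jk}\,\phi^1_{\kappa_k}\otimes\chi^2_{r_j},\qquad
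h_2(0)=\sum_{j,k}p_{jk}\,\chi^1_{r_j}\otimes\phi^2_{\kappa_k},\qquad
p_{jk}=b\,r_j^{2-\frac1\alpha}\kappa_k^{-\frac1\alpha}.
\]
For $t>0$, we put $\theta=(\theta_1,\theta_2)$ with $\theta_i=|x_i|^2/4t$, and $A=(A_1,A_2)$ with $A_i=\sum_{j,k}A_i^{jk}$, where
\[
A_1^{jk}(t)=p_{jk}\,\chi^1_{2t\kappa_k}\otimes\chi^2_{r_j},\qquad
A_2^{jk}(t)=p_{jk}\,\chi^1_{r_j}\otimes\chi^2_{2t\kappa_k}.
\]
The fact that a pump does not concentrate at a point is measured by the scale invariant norm
\[
\|g\|_*=\sup_{\frac14\le s\le\frac74}\big\||\xi_1|^s|\xi_2|^{2-s}\widehat g\big\|_2\le\|g\|_{\dot H^2}.
\]

\begin{lem}\label{lPump}
A pump of level $\ell$ satisfies $\|h_1\|_{\dot H^2}+\|h_2\|_{\dot H^2}\lesssim\ell^{-7/12}$. Moreover, for $2\le p\le\infty$ and $g\in\dot H^2$,
\begin{gather}
\|h(t)\|_{\dot H^2}\la\eps K^2,\qquad\|h(t)\|_*\la\eps K^{7/4},\qquad\|h(t)\|_p\la\eps K^{N_2(\frac12-\frac1p)},\label{eP1}\\
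\||g|^\alpha h_t(t)\|_2\la\eps K^2\|g\|_*^\alpha\min_\pm(K|t|)^{-1\pm\frac\alpha2},\label{eP2}\\
\|h(t)-A[\theta](t)\|_2\la\eps\,(t+K^{-2}t^{-1})\qquad(t>0).\label{eP3}
\end{gather}
\end{lem}

\begin{proof}
Since $\alpha\le\frac12$, we have $|p_{jk}|\kappa_k^2=|b|(r_j\kappa_k)^{2-1/\alpha}\le|b|$. Two different terms of $h_1(0)$ have disjoint supports in $\xi_1$ or in $x_2$, so they are orthogonal in $\dot H^2$. Hence $\|h_1\|_{\dot H^2}\lesssim n|b|\lesssim\ell^{-7/12}$, and likewise for $h_2$. For the other estimates it is enough to consider one term, because $n\la1$ and $|p_{jk}|\la\eps$. Then~\eqref{eP1} follows from the Plancherel and Hausdorff--Young inequalities.

Each term of $\Delta h_1(t)$ is a coefficient $\la\eps K^2$ times a product $y=y_1\otimes y_2$ such that, for $2\le p\le\infty$,
\[
\|y_1\|_p\lesssim(\kappa_k|t|)^{-N_1(\frac12-\frac1p)},\qquad\|y_2\|_p\lesssim1.
\]
By H\"older's inequality, $\||g|^\alpha y\|_2\le\|gy\|_2^\alpha\|y\|_2^{1-\alpha}$. By Sobolev's inequality, $y_i|\nabla_{x_i}|^{-s}$ has norm $\lesssim\|y_i\|_{N_i/s}$ on $L^2(\R^{N_i})$ for $0<s<2$. Taking the tensor product of two such operators, we obtain for $\frac14\le s\le\frac74$
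\[
\|gy\|_2\lesssim\|y_1\|_{N_1/s}\|y_2\|_{N_2/(2-s)}\|g\|_*\la(K|t|)^{s-\frac{N_1}2}\|g\|_*.
\]
Since $\frac{N_i}2-\frac1\alpha\in[\frac34,\frac54]$, we may take $s=\frac{N_1}2-\frac1\alpha\pm\frac12$. The same argument applies to $h_2$, and~\eqref{eP2} follows.

Finally, on $\R^d$ we have
\begin{equation}\label{eFar}
(e^{it\Delta}g)(x)=(4\pi it)^{-d/2}e^{i|x|^2/4t}\int e^{-ix\cdot y/2t}e^{i|y|^2/4t}g(y)\,dy.
\end{equation}
Replacing $e^{i|y|^2/4t}$ by $1$, we get $\|e^{it\Delta}\phi^i_\kappa-e^{i\theta_i}\chi^i_{2t\kappa}\|_2\lesssim\kappa^{-2}t^{-1}$. Together with $\|e^{it\Delta}\chi^i_{r_j}-\chi^i_{r_j}\|_2\lesssim t$, this proves~\eqref{eP3}.
\end{proof}

A \emph{background of level $\ell$} is a finite, possibly empty, sum
\[
z=\sum_{m>\ell}\Sc_{R_m}h^m,\qquad R_m=K_{\ell+1}K_{\ell+2}\cdots K_m,
\]
where $h^m$ is a pump of level $m$. If $h$ is a pump of level $\ell$, then $\Sc_K(z+h)$ is a background of level $\ell-1$. None of our constants depends on the number of terms in $z$.

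\begin{lem}\label{lBack}
Let $z$ be a background and $h$ a pump, both of level $\ell$. Then
\begin{equation}\label{eB1}
\|z\|_{L^\infty(\R\times\R^N)}\la\eps K^{-1},\qquad
\||g|^\alpha z_t\|_{L^1((0,1),L^2)}\la\eps K^{1-\frac\alpha2}\sup_t\|g(t)\|_*^\alpha.
\end{equation}
Let $Z$ be either $z$ or $z+h$. Then
\begin{equation}\label{eB2}
\|Z\|_{\dot H^2}\lesssim\ell^{-1/12},\qquad\||g|^\alpha Z_t\|_{L^1(\R,L^2)}\la\eps K\sup_t\|g(t)\|_*^\alpha.
\end{equation}
The solution $U$ of~\eqref{NLS} with $U(0)=Z(0)$ is small, and for all $t$
\begin{gather}
\|U_t\|_{S(\R)}\la\eps K^2,\qquad\|U(t)\|_\mu+\|Z(t)\|_\mu\la K^{-1/2},\label{eB3}\\
\|U_t-Z_t\|_{S(\R)}\la\eps K^{1-\frac\alpha4},\qquad\|U(t)-Z(t)\|_2\la\eps K^{5/8}|t|.\label{eB4}
\end{gather}
\end{lem}

\begin{proof}
We sum the estimates of Lemma~\ref{lPump}, using $\sum_{m>\ell}\exp(Cm^{9/10})K_m^{-\gamma}\la K^{-\gamma}$ for fixed $\gamma>0$. The first estimate in~\eqref{eB1} follows from
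\[
R_m^{-2/\alpha}K_m^{N_2/2}\le K_m^{2-N_1/2}\le K_m^{-1}.
\]
The $L^1(\R,L^2)$ norm of $|g|^\alpha h_t$ is unchanged when $g$ and $h$ are both rescaled. Integrating~\eqref{eP2} over $\R$, we therefore get the second estimate in~\eqref{eB2}. The interval $(0,1)$ corresponds to times $0<t<K_m^{-2}$ for $h^m$. Integrating~\eqref{eP2} over these times, we get the second estimate in~\eqref{eB1}.

The Fourier transform of $h_1^m$ is supported in $K_m^{1/2}\le|\xi_1|\le K_m$. Hence $h_1$ and the functions $\Sc_{R_m}h^m_1$ are mutually orthogonal in $\dot H^2$. The same holds for the second components, so that $\|Z\|_{\dot H^2}^2\lesssim\sum_{m\ge\ell}m^{-7/6}\lesssim\ell^{-1/6}$. Thus $U$ is small. We also have $\|Z\|_{\dot H^2}\la\eps K^2$: this follows by summation if $N>12$, and $\eps K^2=1$ if $N=12$. The bound of $U_t$ now follows from Lemma~\ref{lSmall}.

Since $N_2(\frac12-\frac1\mu)\le1+\frac1N$, summation of~\eqref{eP1} gives
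\[
\|Z(t)\|_*\la\eps K^{7/4},\qquad\|Z(t)\|_\mu\la\eps K^{1+\frac1N}.
\]
Note that $(\eps K^{1+\frac1N})^{\alpha+1}=\eps K^{\frac5{N-4}}\le\eps K^{5/8}$. The function $y=U_t-Z_t$ solves
\[
iy_t+\Delta y=\lambda f'(U)(y+Z_t),\qquad y(0)=-i\lambda f(Z(0)).
\]
By~\eqref{eStr} and~\eqref{eB2},
\begin{equation}\label{eBoot}
\|y\|_{S(\R)}\la\eps K^{5/8}+\eps K\sup_t\|U(t)\|_*^\alpha.
\end{equation}
In particular $\|y\|_{S(\R)}\la\eps K$, and then $\|U(t)-Z(t)\|_{\dot H^2}\la\eps K$ as in~\eqref{eEll}. Therefore
\[
\|U(t)\|_*\la\eps K^{7/4}\le K^{-1/4},\qquad\|U(t)\|_\mu\la\eps K^{1+\frac1N}\le K^{-1/2}.
\]
This proves~\eqref{eB3}. Returning to~\eqref{eBoot}, we get the first estimate in~\eqref{eB4}. The second one follows from Duhamel's formula, since $\|f(U(t))\|_2\la\eps K^{5/8}$.
\end{proof}

\section{The amplification step}\label{sAmp}

Consider the measure
\[
d\nu=\tau^{-N/2}\,\Gamma\big((\chi^1_{2\tau}\otimes\chi^2_1)(X),(\chi^1_1\otimes\chi^2_{2\tau})(X)\big)\,dX\,d\tau
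\]
on $(0,\infty)\times\R^N$. By Lemma~\ref{lRes}, it is positive and nonzero, has a bounded density, and is supported in $[\frac14,1]\times B_3$. Let $|\nu|$ be its mass. We fix $\eta>0$ such that
\begin{equation}\label{eEta}
\|g\|_{L^2(B_3)}\le\eta\quad\Longrightarrow\quad\int|g(X)|\,d\nu\le\tfrac12|\nu|.
\end{equation}
Taking $g$ constant, we see that $\eta\le\frac12|B_3|^{1/2}$.

\begin{defn}\label{dPair}
Let $T\ge1$ and let $\psi$ be a Schwartz function. Two small solutions $u,v$ form a pair of level $\ell$ with seed $(T,\psi)$ if, with $w=v-u$, the following hold.
\begin{enumerate}[{\rm(i)}]
\item $u(0)=z(0)$ for some background $z$ of level $\ell$.
\item $w(T)=e^{iT\Delta}\psi$ and $\|\psi\|_{\dot H^2}+\|\psi\|_\infty\le\eps$.
\item There exists $\Psi\in\dot H^2$ such that, with $\Psi_j=\Sc_{1/r_j}\Psi$,
\begin{gather}
\|w(0)-\Psi\|_{L^2(B_{3L})}\le c\exp(-\ell^{11/12}),\label{eI1}\\
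\|\Psi\|_{\dot H^2}\le\ell c,\qquad\|\Psi_j-c\|_{L^2(B_3)}\le\eta c\quad(1\le j\le n).\label{eI2}
\end{gather}
\end{enumerate}
\end{defn}

Thus $w(0)$ has critical size $c$ at each of the scales $r_j$. The next result increases this size to $c^+$ without changing the $\dot H^2$ norm of the seed.

\begin{prop}\label{pAmp}
If $\ell$ is sufficiently large and there is a pair of level $\ell$ with seed $(T,\psi)$, then there is a pair of level $\ell-1$ with seed $(K^2T,\Sc_K\psi)$.
\end{prop}

\begin{proof}
Let $u,v,w,z,\Psi$ be as in Definition~\ref{dPair}. The proof has five steps.

\Step1 Definition of the new pair. Let
\[
\omega=i\lambda\,\overline{(4\pi i)^{-N/2}}\ne0,\qquad\Sigma=\sum_{j=1}^n\int\overline{\Psi_j(X)}\,d\nu.
\]
By~\eqref{eEta} and~\eqref{eI2}, $|\Sigma|\ge\frac12nc|\nu|$. We choose $b\in\C$ so that $\beta=|b|^{\alpha-2}b^2$ satisfies
\begin{equation}\label{eBeta}
\omega\beta\rho^{2/\alpha}\Sigma=c^+.
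\end{equation}
Then
\begin{equation}\label{eBeta2}
n|\beta|\lesssim\rho^{-2/\alpha}=(\log\ell)^{2/\alpha},
\end{equation}
so that $|b|=|\beta|^{1/\alpha}\le|\beta|^2\le\ell^{-5/4}$. Let $h$ be the pump of level $\ell$ and amplitude $b$. Let $\tilde u,\tilde v$ be the solutions defined by
\[
\tilde u(0)=z(0)+h(0),\qquad\tilde v(T)=\tilde u(T)+e^{iT\Delta}\psi,
\]
and let $\tilde w=\tilde v-\tilde u$. Both solutions are small, by~\eqref{eB2} and Lemma~\ref{lSmall}. We claim that $\Sc_K\tilde u,\Sc_K\tilde v$ is the required pair. Conditions (i) and (ii) of Definition~\ref{dPair} are clear, and it remains to prove (iii).

\Step2 Upper bounds. Let $Y=\|w\|_{L^\infty(\R,\dot H^2)}+\|w_t\|_{S(\R)}$. We apply~\eqref{eDiff} with $t_0=T$ and write $u_t=z_t+(u_t-z_t)$. By~\eqref{eB2}, \eqref{eB4} and~\eqref{ePot},
\[
Y\la\eps+\eps KY^\alpha=\eps+\eps^{1-\alpha}Y^\alpha.
\]
Hence $Y\la\eps$. The same argument with $z+h$ in place of $z$ gives
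\begin{equation}\label{eUp}
\|\tilde w\|_{L^\infty(\R,\dot H^2)}+\|\tilde w_t\|_{S(\R)}\la\eps.
\end{equation}
Next, \eqref{eStr} gives $\|\tilde u-u\|_{S([0,T])}\lesssim\|h(0)\|_2\la\eps$. The function $\tilde w-w$ vanishes at time $T$. By~\eqref{ePhi}, its forcing term is bounded by a constant times
\[
(|\tilde u|+|\tilde w|+|w|)^\alpha|\tilde w-w|+|w|^\alpha|\tilde u-u|.
\]
Thus $\|\tilde w-w\|_{S([0,T])}\la\eps^{1+\alpha}$. With~\eqref{eUp}, this yields
\begin{equation}\label{eOld}
\|\tilde w(t)-w(0)\|_2\la\eps(K^{-1}+t),\qquad t\ge0.
\end{equation}

\Step3 Reduction to a short time interval. Set
\[
\Lambda=\exp(\ell^{19/20}),\qquad J=[\Lambda^{-1}K^{-1},\Lambda K^{-1}].
\]
Every positive power of $\Lambda$ dominates the losses in $\la$, and is dominated by every positive power of $K$. We call a quantity \emph{negligible} if its modulus is $\la\eps K^{-2}\Lambda^{-\alpha/2}$.

Let $g$ be supported in $B_{3L/K}$ with $\|g\|_2\le1$, and set $G=e^{it\Delta}g$ and $\tilde G=e^{it\Delta}\Delta^{-1}g$. We have $\|g\|_p\la K^{-N(\frac1p-\frac12)}$ for $1\le p\le2$. Since $N>8$, the Hardy--Littlewood--Sobolev inequality gives $\|\Delta^{-1}g\|_2\la K^{-2}$ and $\|\Delta^{-1}g\|_{\mu'}\la K^{-4}$. Hence
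\begin{equation}\label{eG}
\|\tilde G\|_{S(\R)}\la K^{-2},\qquad\|\tilde G(t)\|_\mu\la K^{-4}t^{-2}.
\end{equation}
Let $F=\Phi(\tilde u,\tilde w)$ and $F^0=\Phi(z,\tilde w)$. We prove that
\begin{equation}\label{eWin}
\langle\tilde w(0),g\rangle-i\lambda\int_J\langle F-F^0,G\rangle\,dt\quad\text{is negligible.}
\end{equation}
By Duhamel's formula,
\[
\langle\tilde w(0),g\rangle=\langle\psi,g\rangle+i\lambda\int_0^T\langle F,G\rangle\,dt,
\]
and $|\langle\psi,g\rangle|\la\eps K^{-N/2}$ is negligible. Since $\tilde G_t=iG$, we have on every interval $I$
\begin{equation}\label{eIbp}
\Big|\int_I\langle F,G\rangle\,dt\Big|\le2\sup_t\|F(t)\|_2\|\tilde G(t)\|_2+\int_I|\langle F_t,\tilde G\rangle|\,dt,
\end{equation}
and similarly for $F^0$. By~\eqref{eB3} and~\eqref{eUp}, $\|F\|_2+\|F^0\|_2\la\eps K^{-\alpha/2}$, so the first term on the right is negligible. For the second term, we use
\[
|F_t|\lesssim|\tilde v|^\alpha|\tilde w_t|+|\tilde w|^\alpha|\tilde u_t|,\qquad
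|F^0_t|\lesssim|z+\tilde w|^\alpha|\tilde w_t|+|\tilde w|^\alpha|z_t|.
\]
By~\eqref{ePot}, \eqref{eB3} and~\eqref{eUp}, $\|F_t\|_{\mu'}\la\eps K$. Hence $\int_1^T|\langle F_t,\tilde G\rangle|\,dt\la\eps K^{-3}$, which is negligible. On $[0,1]$, we combine~\eqref{eUp} with \eqref{eB3}, \eqref{eB4}, \eqref{eB1} and~\eqref{eP2}, in this order, and obtain
\begin{align*}
\|(|\tilde v|^\alpha+|z+\tilde w|^\alpha)\tilde w_t\|_{S'([0,1])}&\la\eps K^{-\alpha/2},\\
\||\tilde w|^\alpha(\tilde u_t-z_t-h_t)\|_{S'([0,1])}&\la\eps K^{-\alpha/4},\\
\||\tilde w|^\alpha z_t\|_{L^1([0,1],L^2)}&\la\eps K^{-\alpha/2},\\
\||\tilde w|^\alpha h_t\|_{L^1([0,1]\setminus J,L^2)}&\la\eps\Lambda^{-\alpha/2}.
\end{align*}
In view of~\eqref{eG} and~\eqref{eIbp}, the integral of $\langle F,G\rangle$ over $[0,T]\setminus J$ and the integral of $\langle F^0,G\rangle$ over $J$ are both negligible. This proves~\eqref{eWin}.

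\Step4 Extraction of the resonant term. Let $t\in J$. Since $|J|\le\Lambda/K$, we may discard in $\langle F-F^0,G\rangle$ any error of size $\Lambda^C\eps K^{-1-3/8}$.

The functions $A_1(t),A_2(t)$ are supported in
\[
\Omega=\{x:\ |x|\le\Lambda^2,\ |x_1|\ge\Lambda^{-2},\ |x_2|\ge\Lambda^{-2}\},
\]
and $|A|+|\nabla A|\le\Lambda^C\eps$. By~\eqref{eFar}, $G=e^{i\theta_1+i\theta_2}\Amp$, where
\begin{equation}\label{eAmp}
\begin{gathered}
|\Amp|+|\nabla\Amp|\le\Lambda^C,\qquad|\Amp-\Amp_0|\le\Lambda^CK^{-1},\\
\Amp_0(t,x)=(4\pi it)^{-N/2}\int e^{-ix\cdot y/2t}g(y)\,dy.
\end{gathered}
\end{equation}
In particular, $\|G(t)\|_\mu\le\Lambda^C$. Put
\[
F^1=\Phi(A[\theta],\tilde w)-\Phi(0,\tilde w).
\]
We pass from $F-F^0$ to $F^1$ by first replacing $\tilde u$ by $z+A[\theta]$, and then $z$ by $0$. The second replacement has no effect outside $\Omega$. Thus~\eqref{ePhi} gives
\[
|F-F^0-F^1|\lesssim|\tilde w|^\alpha\big(|\tilde u-z-A[\theta]|+1_\Omega|z|\big).
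\]
By~\eqref{eB4}, \eqref{eP3} and~\eqref{eB1}, the parenthesis has $L^2$ norm at most $\Lambda^C\eps K^{-3/8}$. Therefore $\|F-F^0-F^1\|_{\mu'}\le\Lambda^C\eps K^{-1-3/8}$, and we may replace $F-F^0$ by $F^1$.

For fixed $t\in J$ and $\vartheta\in\R^2$, let
\begin{gather*}
Q(x,\vartheta)=\big(\Phi(A[\vartheta],\tilde w)-\Phi(0,\tilde w)\big)\,e^{-i\vartheta_1-i\vartheta_2}\,\overline\Amp,\\
\mathcal I(\vartheta)=\int Q(x,\theta(x)+\vartheta)\,dx,
\end{gather*}
where $A,\tilde w,\Amp$ are evaluated at $(t,x)$. Then $\mathcal I(0)=\langle F^1,G\rangle$, and the mean value of $\mathcal I$ over $[0,2\pi]^2$ is $\langle\Res(A,\tilde w),\Amp\rangle$. The function $Q$ is supported in $\Omega$, and
\[
|Q|+|\nabla_xQ|\le\Lambda^C(\eps+|\tilde w|)^\alpha(\eps+|\tilde w|+|\nabla\tilde w|).
\]
By~\eqref{eUp}, the right-hand side has norm at most $\Lambda^C\eps K^{-1}$ in $L^1(\Omega)$. The vector field $W_i=2t|x_i|^{-2}x_i\cdot\nabla_{x_i}$ satisfies $W_i\theta_j=\delta_{ij}$. Its coefficients and its divergence are at most $\Lambda^CK^{-1}$ on $\Omega$. We have
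\[
(\partial_{\vartheta_i}Q)(x,\theta+\vartheta)=W_i\big[Q(x,\theta(x)+\vartheta)\big]-(W_iQ)(x,\theta+\vartheta),
\]
and an integration by parts gives $|\nabla\mathcal I|\le\Lambda^C\eps K^{-2}$. Hence we may replace $\mathcal I(0)$ by the mean value of $\mathcal I$. By~\eqref{eAmp}, we may also replace $\Amp$ by $\Amp_0$.

We now define
\[
\Foc[H](y)=\omega\int_0^\infty\!\!\int t^{-N/2}H(t,x)\,e^{ix\cdot y/2t}\,dx\,dt,\qquad\Theta=\Foc[\Res(A,\tilde w)].
\]
By Lemma~\ref{lRes}, $\Res(A,\cdot)$ and $\Gamma(A)$ vanish unless $A_1A_2\ne0$, in which case
\begin{equation}\label{eSupp}
\frac1{4K}\le t\le\frac{L^2}{\rho K},\qquad|x|\le3L,\qquad|x|\lesssim Kt.
\end{equation}
These times belong to $J$. Thus we have shown that $\langle\tilde w(0)-\Theta,g\rangle$ is negligible, uniformly in $g$. We set $\Psi^+=\Sc_K\Theta$. By duality and scaling,
\[
\|\Sc_K\tilde w(0)-\Psi^+\|_{L^2(B_{3L})}\la\eps\Lambda^{-\alpha/2}.
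\]
Since $\frac9{10}<\frac{11}{12}<\frac{19}{20}$, this implies~\eqref{eI1} at level $\ell-1$.

\Step5 We prove that $\Psi^+$ satisfies~\eqref{eI2} at level $\ell-1$. By Plancherel's theorem,
\begin{equation}\label{eFoc}
\|\Foc[H]\|_2\lesssim\int\|H(t)\|_2\,dt,\qquad\|\Foc[H]\|_{\dot H^2}\lesssim\int\big\||x/t|^2H(t)\big\|_2\,dt.
\end{equation}
We make three replacements in $\Theta$, each of which costs $o(c)$ in $\dot H^2$.

First, we replace $\tilde w$ by $\Psi$. For the times in~\eqref{eSupp}, we have $|A|^\alpha\la K^{-1}$, and $\|\tilde w(t)-\Psi\|_{L^2(B_{3L})}\le2c\exp(-\ell^{11/12})$ by~\eqref{eI1} and~\eqref{eOld}. By Lemma~\ref{lRes} and~\eqref{eFoc}, the cost is $\la c\exp(-\ell^{11/12})$, hence $o(c)$.

Second, we replace $\Res(A,\Psi)$ by $\Gamma(A)\overline\Psi$. By Lemma~\ref{lRes}, \eqref{eSupp} and~\eqref{ePar}, the cost is at most a constant times
\[
K^2\,\frac{L^2}{\rho K}\,\|\Psi\|_\mu^{\alpha+1}\lesssim\rho^{-1}L^2\ell^{\alpha+1}\exp(-\alpha\ell^{9/10})\,c=o(c).
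\]

Third, for fixed $i$ the functions $A_i^{jk}$ have disjoint supports, so that
\[
\Gamma(A)=\sum\Gamma(A_1^{j_1k_1},A_2^{j_2k_2}).
\]
On the support of a term of this sum, we have
\[
|x_1|\sim r_{j_2}\sim t\kappa_{k_1},\qquad|x_2|\sim r_{j_1}\sim t\kappa_{k_2}.
\]
In particular, $j_1=j_2$ implies $k_1=k_2$. We discard the terms with $j_1\ne j_2$. Suppose for instance that $j_2<j_1$, and put $r=r_{j_1}$, $s=r_{j_2}/r\le M^{-1}$ and $\kappa=\kappa_{k_2}$. On the support, $t\sim r/\kappa$, $|x|\lesssim\kappa t$, and
\[
|\Gamma|\lesssim|A_2^{j_2k_2}|^\alpha\lesssim|\beta|\,s^{2\alpha-1-\frac{\alpha N_1}2}r^{-3}\kappa^{-1}.
\]
Since $N_1\ge5$, Sobolev's inequality in $x_1$ gives $\|\Psi\|_{L^2(|x_1|\le2sr)}\lesssim(sr)^2\ell c$. By~\eqref{eFoc}, this term contributes at most
\[
C|\beta|\,s^{1+2\alpha-\frac{\alpha N_1}2}\,\ell c\lesssim M^{-3\alpha/4}\ell c,
\]
because $\frac{\alpha N_i}2\le\frac{N+1}{N-4}=1+\frac{5\alpha}4$ for $i=1,2$. The case $j_1<j_2$ is symmetric. There are at most $n^4$ terms, so the total cost is $o(c)$.

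In the remaining terms, we substitute $x=r_jX$ and $t=r_j\tau/\kappa_k$. We have
\[
A_1^{jk}=p_{jk}r_j^{-N/2}(\chi^1_{2\tau}\otimes\chi^2_1)(X),\qquad A_2^{jk}=p_{jk}r_j^{-N/2}(\chi^1_1\otimes\chi^2_{2\tau})(X),
\]
and the homogeneity of $\Gamma$ produces the factor $\beta r_j^{-3}\kappa_k^{-1}$. Since $\frac N2-2=\frac2\alpha$, we obtain $\|\Theta-\sum_k\Theta_k\|_{\dot H^2}=o(c)$, where
\[
\Theta_k(y)=\omega\beta\kappa_k^{2/\alpha}\sum_{j=1}^n\int\overline{\Psi_j(X)}\,e^{i\kappa_kX\cdot y/2\tau}\,d\nu.
\]
By~\eqref{eI2}, \eqref{eBeta2} and Plancherel's theorem,
\begin{equation}\label{eThk}
\kappa_k^{-2/\alpha}\|\Theta_k\|_\infty+\kappa_k^2\|\Theta_k\|_2+\|\Theta_k\|_{\dot H^2}\lesssim\rho^{-2/\alpha}c.
\end{equation}
Hence $\|\Psi^+\|_{\dot H^2}\lesssim n\rho^{-2/\alpha}c=o(\ell c)$, which gives the first part of~\eqref{eI2}.

For the second part, note that $\Sc_{1/r_k^+}\Psi^+=\Sc_{\kappa_k/\rho}\Theta$. By~\eqref{eBeta}, for $y\in B_3$,
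\[
(\Sc_{\kappa_k/\rho}\Theta_k)(y)=\omega\beta\rho^{2/\alpha}\sum_{j=1}^n\int\overline{\Psi_j(X)}\,e^{i\rho X\cdot y/2\tau}\,d\nu=c^++O(\rho c).
\]
For $m\ne k$, we use the $L^\infty$ bound in~\eqref{eThk} if $\kappa_m<\kappa_k$, and the $L^2$ bound if $\kappa_m>\kappa_k$. In both cases,
\[
\|\Sc_{\kappa_k/\rho}\Theta_m\|_{L^2(B_3)}\lesssim\rho^{-2-2/\alpha}(M^+)^{-2}c,
\]
and the sum of these terms is $o(c)$. By Sobolev's inequality and scale invariance, $\Theta-\sum_m\Theta_m$ also contributes $o(c)$ in $L^2(B_3)$. Therefore
\[
\|\Sc_{1/r^+_k}\Psi^+-c^+\|_{L^2(B_3)}=o(c)
\]
uniformly in $k$. This is at most $\eta c^+$ for large $\ell$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{tMain}}\label{sProof}

Suppose first that $N\le11$. Estimates~\eqref{eLip} and~\eqref{eHol} are given by Proposition~\ref{pHol}. By Theorem~\ref{tCFH}, the solutions issued from a small neighborhood of $\varphi$ are bounded in $X([0,T])$, and~\eqref{m1} follows. The map in~\eqref{m3} is well defined in every dimension by Lemma~\ref{lSmall}. If two small solutions $u,v$ have the same limit, then $\|u(t)-v(t)\|_{\dot H^2}\to0$ as $t\to\infty$. We apply~\eqref{eLip} backward from time $t$, with a constant independent of $t$, and conclude that $u(0)=v(0)$.

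From now on, $N\ge12$. We begin by iterating Proposition~\ref{pAmp}.

\begin{lem}\label{lCasc}
For every $\delta>0$, there are $R,\gamma>0$, times $T_m\to\infty$, and small solutions $u^m,v^m\in C(\R,H^2)$ of norm at most $\delta$ in $X(\R)$, such that
\[
\|u^m(T_m)-v^m(T_m)\|_{\dot H^2}\to0,\qquad\|u^m(0)-v^m(0)\|_{L^2(B_R)}\ge\gamma,
\]
and the sequence $(u^m(0))$ is relatively compact in $\dot H^2$.
\end{lem}

\begin{proof}
We first check that there is a pair of every large level $\ell$. Fix $\zeta\in C_c^\infty(\R^N)$ equal to $1$ on $B_3$, and let
\[
\psi=\Psi=c\sum_{j=1}^n\Sc_{r_j}\zeta,\qquad T=1,\qquad u=0,\qquad v(1)=e^{i\Delta}\psi.
\]
Then $\|\psi\|_{\dot H^2}+\|\psi\|_\infty\lesssim nc$ and $\|\Psi_j-c\|_{L^2(B_3)}\lesssim M^{-2}c$. By Duhamel's formula, $\|v(0)-\Psi\|_2\lesssim(nc)^{\alpha+1}$. So all the conditions of Definition~\ref{dPair} hold.

Fix a large $\ell_0$. For each $m>\ell_0$, we start from this pair at level $m$ and apply Proposition~\ref{pAmp} until we reach level $\ell_0$. We obtain a pair $u^m,v^m$ with seed $(T_m,\psi_m)$, where $T_m\ge e^{2m}$ and $\|\psi_m\|_{\dot H^2}\le e^{-m/\alpha}$. By~\eqref{eB2} and Lemma~\ref{lSmall}, both solutions have norm $\lesssim\ell_0^{-1/12}$ in $X(\R)$, which is at most $\delta$ if $\ell_0$ is large. They belong to $C(\R,H^2)$ because $u^m(0)$ and $\psi_m$ are Schwartz functions. By~\eqref{eI1} and~\eqref{eI2}, with the parameters of level $\ell_0$,
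\[
\|u^m(0)-v^m(0)\|_{L^2(B_{3r_1})}\ge\tfrac12|B_3|^{1/2}r_1^2c-c>0.
\]
Finally, $u^m(0)$ is a linear combination, with bounded coefficients, of fixed functions, one for each level. By~\eqref{eB2}, the levels above $\ell$ contribute $O(\ell^{-1/12})$ in $\dot H^2$, uniformly in $m$. This gives the compactness.
\end{proof}

We now prove~\eqref{m3}. Consider the solutions of Lemma~\ref{lCasc}, with $\delta$ as small as we wish. After extraction, $u^m(0)\to u(0)$ in $\dot H^2$ and, by Lemma~\ref{lSmall}~(iii), $v^m(t)\rightharpoonup v(t)$ for all $t\ge0$, where $u$ and $v$ are small solutions. By Rellich's theorem, $u(0)\ne v(0)$.

Fix $t_0>0$, and let $\|\cdot\|_{t_0}$ denote the norm of $L^2((t_0,\infty),L^{2^*})$. By~\eqref{eStr} and~\eqref{ePot}, every small solution $U$ satisfies
\[
\|U_t-e^{i(\cdot-t_0)\Delta}U_t(t_0)\|_{t_0}\le\tfrac12\|U_t\|_{t_0}.
\]
By Theorem~\ref{tCFH}, $u^m(t_0)\to u(t_0)$ in $\dot H^2$ and $u^m_t(t_0)\to u_t(t_0)$ in $L^2$. It follows that $\limsup_m\|u^m_t\|_{t_0}\le3\|u_t\|_{t_0}$. Estimate~\eqref{eDiff} on $[t_0,T_m]$, starting from $T_m$, gives
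\[
\|v^m(t_0)-u^m(t_0)\|_{\dot H^2}\lesssim\|v^m(T_m)-u^m(T_m)\|_{\dot H^2}+\|u^m_t\|_{t_0}.
\]
Letting $m\to\infty$, we obtain $\|v(t_0)-u(t_0)\|_{\dot H^2}\lesssim\|u_t\|_{t_0}$, which tends to $0$ as $t_0\to\infty$. Hence $u$ and $v$ have the same scattering state, and~\eqref{m3} is proved.

It remains to prove~\eqref{m2}. Let $U$ be the solution with $U(0)=\varphi$, and let $\delta_1>0$ be small enough for Lemma~\ref{lSmall}~(iii). By Theorem~\ref{tCFH}, we may assume that $\delta$ is so small that all data within distance $\delta$ of $\varphi$ in $\dot H^2$ give solutions within distance $\delta_1$ of $U$ in $C([0,T],\dot H^2)$. We apply Lemma~\ref{lCasc} with $\overline\lambda$ and $\delta/2$, and we reverse and translate time. This yields small $H^2$ solutions $U^m,V^m$ of~\eqref{NLS}, of norm at most $\delta/2$ in $X(\R)$, such that
\[
\|U^m(0)-V^m(0)\|_{\dot H^2}\to0,\qquad\|U^m(T_m)-V^m(T_m)\|_\mu\ge\gamma_1>0.
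\]

Fix $m$. Let $u_R$ and $v_R$ be the solutions with initial values $\varphi+\Sc_{1/R}U^m(0)$ and $\varphi+\Sc_{1/R}V^m(0)$. As $R\to\infty$, we have $(\Sc_RU)(t)\rightharpoonup0$ in $\dot H^2$ for every $t\ge0$. Therefore any weak limit of $\Sc_Ru_R$ has initial value $U^m(0)$, and has norm at most $\delta_1$ in $\dot H^2$ at all times. By Lemma~\ref{lSmall}~(iii), $(\Sc_Ru_R)(T_m)\rightharpoonup U^m(T_m)$. Likewise, $(\Sc_Rv_R)(T_m)\rightharpoonup V^m(T_m)$. Thus
\[
\liminf_{R\to\infty}\|u_R-v_R\|_{L^\infty((0,T),L^\mu)}\ge\gamma_1.
\]
Moreover, $\Sc_{1/R}U^m(0)$ and $\Sc_{1/R}V^m(0)$ tend to $0$ in $L^2$. Property~\eqref{m2} follows by taking $\varphi^m=u_R(0)$ and $\psi^m=v_R(0)$, with $R$ large depending on $m$. Since $\dot H^2\hookrightarrow L^\mu$, properties~\eqref{m1} and~\eqref{m2} imply the first assertion of the theorem.\qed

\appendix

\section{Proof of Lemma~\ref{lRes}}

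By symmetry, we may assume that $a=|A_2|$. Put $a_i=A_ie^{i\vartheta_i}$. A function independent of $\vartheta_2$ has zero integral against $e^{-i\vartheta_1-i\vartheta_2}$. Hence $\Res(A,w_1)-\Res(A,w_2)$ is the mean value of
\[
\big(\Phi(a_1+w_1,a_2)-\Phi(a_1+w_2,a_2)\big)e^{-i\vartheta_1-i\vartheta_2},
\]
and the Lipschitz estimate follows from~\eqref{ePhi}.

Next, \eqref{eDf} gives $\Phi(A[\vartheta],w)=f'(A[\vartheta])w+O(|w|^{\alpha+1})$. The function $|A[\vartheta]|^\alpha$ depends only on $\vartheta_1-\vartheta_2$, so it has zero integral against $e^{-i\vartheta_1-i\vartheta_2}$. Thus $\Res(A,w)=\Gamma(A)\overline w+O(|w|^{\alpha+1})$. Letting $w\to0$ and using the Lipschitz estimate, we get $|\Gamma(A)|\lesssim a^\alpha$.

Finally, let $A_1,A_2>0$, $p=A_1+A_2$ and $q=A_1-A_2$. With $\sigma=\frac12(\vartheta_1-\vartheta_2)$, we have $A[\vartheta]=e^{\frac i2(\vartheta_1+\vartheta_2)}(p\cos\sigma+iq\sin\sigma)$. The imaginary part of the integrand defining $\Gamma$ is odd in $\sigma$, so that
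\[
\Gamma(A)=\frac\alpha{4\pi}\int_0^{2\pi}\frac{p^2\cos^2\sigma-q^2\sin^2\sigma}{(p^2\cos^2\sigma+q^2\sin^2\sigma)^{1-\alpha/2}}\,d\sigma.
\]
For $y\ge0$, the function $x\mapsto(x-y)(x+y)^{\frac\alpha2-1}$ is strictly increasing on $(0,\infty)$. The integral is therefore strictly increasing in $p$, and it vanishes for $p=|q|$. Since $p>|q|$, we conclude that $\Gamma(A)>0$.\qed

\end{document}
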